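\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,pifont,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\RSD}{f_{\mathrm{RSD}}}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}

\title{A Characterization of the RSD Assignment Probabilities\\ for Every Market Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Serial Dictatorship (RSD) allocates $m$ indivisible objects to $n$ agents by letting them choose in a uniformly random order. It satisfies Ex-Post Efficiency, Equal Treatment of Equals, and Strategy-Proofness. Except in small markets, these axioms do not determine its assignment probabilities, and Ben Zaquen and Holzman \cite{BZH} showed that several natural further axioms do not close the gap. The known characterizations for general markets constrain the joint lottery over allocations or the game that implements it.

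We characterize the assignment probabilities themselves, for all $n$ and $m$, by adding one axiom, Swap Independence. It says that the effect on an agent of swapping two adjacent objects in his ranking does not change when another agent raises the one of the two that he likes less. In the presence of this axiom, Strategy-Proofness can even be replaced by Neutrality.

Swap Independence involves four profiles, while the customary axioms compare two. We show that axioms of the customary kind suffice when $n\le m$: RSD is then the only anonymous mechanism satisfying Ex-Post Efficiency, Strategy-Proofness, Bounded Invariance, and a form of Independence of Clones. When $n\ge m+2$, no collection of two-profile axioms shared by the full-support mixtures of serial dictatorships suffices, even with Anonymity and Neutrality.
\end{abstract}

\section{Introduction}

Dormitory rooms, public apartments, and similar goods are commonly allocated without money, on the basis of reported rankings. Fairness then calls for a lottery. Following Bogomolnaia and Moulin \cite{BM}, the outcome is usually described by a matrix that lists the probability with which each agent receives each object. This matrix contains everything that the agents care about, and a mechanism described in this way is said to be in \emph{normal form}.

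The best-known such mechanism is Random Serial Dictatorship (RSD), or Random Priority, in which the agents pick their favorite remaining objects in a uniformly random order. Seemingly unrelated procedures turn out to coincide with it. Abdulkadiro\u{g}lu and S\"onmez \cite{AS} and Knuth \cite{Knuth} proved this for the core from random endowments, and Bade \cite{Bade} proved it for the symmetrization of any efficient, strategy-proof, non-bossy deterministic mechanism. This suggests that a few principles should single out its assignment probabilities. For its main competitor, the Probabilistic Serial mechanism, such principles are known (Bogomolnaia and Heo \cite{BH}, Hashimoto et al.\ \cite{HHKKU}).

For RSD the long-standing candidates were ex-post efficiency, equal treatment of equals, and strategy-proofness. They suffice for three agents and three objects \cite{BM}; see Brandt et al.\ \cite{BGR} for a computational approach to larger markets. Erdil \cite{Erdil} showed that they fail when objects may be unacceptable, and Basteck and Ehlers \cite{BE} showed that they fail for $n,m\ge5$ even when all objects are acceptable. Ben Zaquen and Holzman \cite{BZH} then found that they suffice exactly when $n\le3$ or $n=m=4$. They went on to ask whether stronger or additional axioms can give uniqueness for every $n$ and $m$. They showed that anonymity, neutrality, bounded invariance, non-bossiness, and cross monotonicity, all added together, still leave other mechanisms when $n\ge m-1\ge7$.

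Characterizations for general markets do exist in richer models. Basteck \cite{Basteck} uses probabilistic monotonicity, or alternatively pairwise responsiveness, both of which restrict the probability of each complete allocation. Pycia and Troyan \cite{PT} use obvious strategy-proofness, which restricts the implementing game. The accompanying efficiency and fairness assumptions were weakened by Demeulemeester and Klaus \cite{DK} and by Miyashita et al.\ \cite{MNO}. All of these theorems rest on an axiom about something that the assignment matrices do not record. To our knowledge, no characterization for general markets by conditions on the matrices was known.

This work gives one, and so answers the question of \cite{BZH} affirmatively. Suppose that agent $i$ swaps two adjacent objects $a$ and $b$ in his ranking. Under strategy-proofness, some of his probability moves from one to the other. The amount measures how often the choice between $a$ and $b$ is really his to make. Another agent can take that choice away by claiming one of the two objects. But he wants only one object, so the position of the one he likes less should be irrelevant. \emph{Swap independence} requires exactly this. Theorem~\ref{thm:main} states that, together with the three classical axioms, it characterizes RSD for all $n$ and $m$.

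Swap independence compares two changes, and hence four profiles. The axioms tried in \cite{BZH} are \emph{pairwise}: each compares the outcomes at two profiles. We therefore also ask whether pairwise axioms can do the job. The answer depends on whether objects are scarce. For $n\le m$, which includes the classical balanced case, they can. Theorem~\ref{thm:pair} obtains RSD from ex-post efficiency, anonymity, strategy-proofness, bounded invariance, and one more axiom, concerning objects that everybody ranks next to each other. For $n\ge m+2$ they cannot. Theorem~\ref{thm:nogo} gives a symmetric mechanism other than RSD which, on any two profiles, coincides with a full-support mixture of serial dictatorships. It therefore satisfies every pairwise axiom that these mixtures share. Table~\ref{tab:results} collects the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
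\hline
Axioms added & $n\le m$ & $n=m+1$ & $n\ge m+2$\\
\hline
Swap independence & \cmark\ (Section \ref{sec:main}) & \cmark\ (Section \ref{sec:main}) & \cmark\ (Section \ref{sec:main})\\
\hline
Symmetry and pairwise axioms & \cmark\ (Section \ref{sec:pair}) & open for $m\ge3$ & \xmark\ (Section \ref{sec:nogo})\\
\hline
\end{tabular}
\caption{Can the three classical axioms be completed to a characterization of RSD? (\cmark\ yes, \xmark\ no.) The second row refers to the axioms of Definition~\ref{def:pairwise}.}
\label{tab:results}
\end{table}

Both uniqueness proofs begin by writing an agent's probabilities as a signed combination of choices from menus. This is the M\"obius inversion familiar from the theory of random utility (Block and Marschak \cite{BlM}, Falmagne \cite{Fal}). We then show that the weight of a menu does not depend on which object in that menu each of the other agents likes best. Once this is known, efficiency and equal treatment determine the weights one at a time. Swap independence gives the required invariance directly. With pairwise axioms we derive it from a bound on the degrees of certain polynomials, and this bound is where $n\le m$ enters. The study of adjacent swaps goes back to Gibbard \cite{Gibbard}, and the strategy of altering rankings until equal treatment applies is also used in \cite{BM,Basteck,BZH}.

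Section~\ref{sec:prelim} sets up the model and the menu weights. Section~\ref{sec:main} proves the characterization for all market sizes. Sections~\ref{sec:pair} and~\ref{sec:nogo} contain the positive and the negative result on pairwise axioms.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

We use the model of \cite{BZH}. There is a set $N$ of $n\ge2$ \emph{agents} and a set $H$ of $m\ge2$ \emph{houses}, each available in one copy. An \emph{assignment} gives each agent at most one house and each house to at most one agent. Every agent prefers any house to no house. Let $\R$ be the set of strict rankings of $H$. A \emph{profile} is an element $\bP=(P_i)_{i\in N}$ of $\R^N$.

For a ranking $R$, let $U_R(h)$ be the set of houses strictly above $h$. If $a,b$ are adjacent in $R$, then $R^{a,b}$ is the ranking obtained by swapping them. For $K\subseteq H$, let $\R_K$ be the set of rankings that place the houses of $K$, in any order, above all other houses. We abbreviate $K\cup\{y\}$ to $K+y$ and $K\setminus\{z\}$ to $K-z$.

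A \emph{mechanism} is a function $f:\R^N\to[0,1]^{H\times N}$ whose values have row and column sums at most $1$. The entry $f(\bP)_{h,i}$ is the probability that agent $i$ receives house $h$, and the column $f(\bP)_i$ is his lottery. Assignments are identified with their $0$--$1$ matrices.

\begin{defn}[RSD]
For an ordering $\sigma$ of the agents, the \emph{serial dictatorship} $\SD_\sigma$ lets them take their best remaining houses in the order $\sigma$, as long as houses remain. For a probability distribution $w$ on the orderings, put $f_w=\sum_\sigma w(\sigma)\SD_\sigma$. The mechanism $\RSD$ is $f_w$ with $w$ uniform.
\end{defn}

\begin{defn}[The classical axioms]
A mechanism $f$ satisfies:
\begin{itemize}
\item \emph{Ex-Post Efficiency (ExPE)} if each $f(\bP)$ is a convex combination of assignments that are Pareto efficient at $\bP$;
\item \emph{Equal Treatment of Equals (ETE)} if $P_i=P_j$ implies $f(\bP)_i=f(\bP)_j$;
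\item \emph{Strategy-Proofness (SP)} if no agent can, by changing his report, increase his probability of receiving one of his $t$ best houses, for any $t$.
\end{itemize}
It is \emph{anonymous} if renaming the agents in a profile renames the columns of the outcome accordingly, and \emph{neutral} if the same holds for houses and rows.
\end{defn}

Anonymity implies ETE. It is standard that every $f_w$ satisfies ExPE and SP, and that $\RSD$ is anonymous and neutral.

\subsection{Consequences of efficiency}

\begin{lem}\label{lem:eff}
Let $f$ satisfy ExPE and let $\bP$ be a profile.
\begin{enumerate}
\item[(a)] If agent $i$ ranks $y$ above $z$ and all other agents rank $z$ above $y$, then $f(\bP)_{z,i}=0$.
\item[(b)] If some agent ranks $z$ first, then $\sum_i f(\bP)_{z,i}=1$.
\item[(c)] If $|K|\le n$ and $\bP\in\R_K^N$, then $\sum_i f(\bP)_{z,i}=1$ for every $z\in K$.
\end{enumerate}
\end{lem}

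\begin{proof}
It suffices to consider one efficient assignment. In (a), if $i$ held $z$, he could take $y$ if it is unassigned, and otherwise trade with its holder. In (b), an unassigned $z$ could be given to an agent who ranks it first. In (c), if $z$ were unassigned, some agent would hold no house of $K$, and he could be given $z$. Each of these is a Pareto improvement.
\end{proof}

\subsection{A reformulation of Strategy-Proofness by menus}

When $a,b$ are adjacent in $P_i$, the \emph{swap effect} of agent $i$ is the vector
\[
\Delta_i^{a,b}(\bP)=f(\bP_{-i},P_i^{a,b})_i-f(\bP)_i\in\mathbb{R}^H .
\]
Call $f$ \emph{swap invariant} if every such vector vanishes outside $\{a,b\}$ and has coordinate sum zero. This is the conjunction of the upper and lower invariance of Mennle and Seuken \cite{MS}. Every SP mechanism is swap invariant \cite{MS}, \cite[Lemma 2.2]{BZH}.

\begin{lem}\label{lem:menu}
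Let $f$ be swap invariant. There are real numbers $q_i(T;\bP_{-i})$, for $T\subseteq H$, such that for every profile $\bP$, agent $i$, and house $z$,
\begin{equation}\label{eq:menu}
f(\bP)_{z,i}=\sum_{T:\ U_{P_i}(z)\subseteq T\subseteq H-z}q_i(T;\bP_{-i}).
\end{equation}
\end{lem}

\begin{proof}
Fix $i$ and $\bP_{-i}$. For $S\subseteq H$, let $u(S)$ be the probability that $i$ receives no house of $S$ when he reports a ranking in $\R_S$. Any two such rankings are connected by adjacent swaps inside $S$ or inside $H\setminus S$, so $u(S)$ is well defined. Define the numbers $q_i$, starting from the largest sets, by
\[
u(S)=\sum_{T\supseteq S}q_i(T;\bP_{-i}).
\]
With $U=U_{P_i}(z)$ we have $f(\bP)_{z,i}=u(U)-u(U+z)$, which is \eqref{eq:menu}.
\end{proof}

We call these numbers the \emph{menu weights} of $f$. For $\RSD$, the weight $q_i(T;\bP_{-i})$ is the probability that exactly the houses in $T$ are gone when $i$'s turn comes, so that he chooses from the menu $H\setminus T$. For other mechanisms the weights may be negative.

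We will repeatedly use the following \emph{inversion principle}. For a fixed $W\subseteq H$, the sums $\sum_{U\subseteq T\subseteq W}q_i(T;\bP_{-i})$, with $U$ ranging over the subsets of $W$, determine all the weights $q_i(T;\bP_{-i})$ with $T\subseteq W$. This follows by downward induction on $|U|$.

\begin{lem}\label{lem:support}
Let $f$ be swap invariant and satisfy ExPE. Let $z\in K\subseteq H$, and suppose that every agent other than $i$ ranks $z$ above all houses outside $K$. Then
\begin{equation}\label{eq:restricted}
f(\bP)_{z,i}=\sum_{T:\ U_{P_i}(z)\subseteq T\subseteq K-z}q_i(T;\bP_{-i}).
\end{equation}
\end{lem}

\begin{proof}
Fix $y\notin K$. For any $U$ with $y\in U\subseteq H-z$, let $i$ rank $U$ first and $z$ next. Lemma~\ref{lem:eff}(a) and \eqref{eq:menu} give $\sum_{U\subseteq T\subseteq H-z}q_i(T;\bP_{-i})=0$. By downward induction on $|U|$, we get $q_i(U;\bP_{-i})=0$ for all such $U$. So the terms of \eqref{eq:menu} with $T\not\subseteq K$ vanish.
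\end{proof}

\subsection{Equal treatment at a common exit}

For $T\subsetneq H$, the \emph{$T$-exit} of a ranking is its best house outside $T$. Given a swap invariant mechanism $f$, write
\[
D=f-\RSD,
\]
and let $d_i(T;\bP_{-i})$ be the menu weight of $f$ minus that of $\RSD$. Formula \eqref{eq:menu} holds with $D$ and $d_i$ in place of $f$ and $q_i$, and so does \eqref{eq:restricted} when $f$ satisfies ExPE. In particular, to prove $f=\RSD$ it suffices to show that $d_i(T;\cdot)=0$ for all $i$ and all $T\subsetneq H$.

\begin{lem}\label{lem:ete}
Let $f$ be swap invariant and satisfy ExPE and ETE. Let $z\notin T$. Let $\mathcal D$ be a set of rankings, all with $T$-exit $z$, that includes a ranking $R^*$ with $z$ first. Suppose that $d_i(S;\bP_{-i})=0$ for all $S\subsetneq T$, $i\in N$, and $\bP\in\mathcal D^N$. Then the same holds for $S=T$.
\end{lem}

\begin{proof}
Let $\bP\in\mathcal D^N$. Every agent ranks $z$ above all houses outside $T+z$, and $U_{P_i}(z)\subseteq T$ for every $i$. So Lemma~\ref{lem:support} with $K=T+z$ and the hypothesis give
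\begin{equation}\label{eq:single}
D(\bP)_{z,i}=d_i(T;\bP_{-i})\qquad\text{for every }i\in N.
\end{equation}
The right side does not depend on $P_i$, so it is enough to prove that it vanishes when $P_i=R^*$. We use induction on the number of agents who do not report $R^*$.

If $P_k\ne R^*$, the induction hypothesis applied to $(\bP_{-k},R^*)$ gives $d_k(T;\bP_{-k})=0$, and hence $D(\bP)_{z,k}=0$. The entries $D(\bP)_{z,k}$ of the agents who report $R^*$ are equal by ETE. Since $i$ ranks $z$ first, row $z$ of $D(\bP)$ sums to zero by Lemma~\ref{lem:eff}(b). Thus the whole row vanishes, and \eqref{eq:single} completes the proof.
\end{proof}

\section{Characterization for all $n$ and $m$}\label{sec:main}

\subsection{Swap Independence}

\begin{defn}[SI]
A mechanism satisfies \emph{Swap Independence (SI)} if the following holds whenever $a,b$ are adjacent in $P_i$. If $\bP'$ arises from $\bP$ when one agent $k\ne i$ moves the lower of $a$ and $b$ in his own ranking up by one position, then
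\[
\Delta_i^{a,b}(\bP')=\Delta_i^{a,b}(\bP).
\]
\end{defn}

The houses $a,b$ need not be adjacent in $P_k$. If they are, agent $k$'s move swaps them. That move may well change $i$'s lottery. The axiom only requires it to leave the effect of $i$'s own swap unchanged.

\begin{lem}\label{lem:SIholds}
Every $f_w$, and in particular $\RSD$, satisfies SI.
\end{lem}

\begin{proof}
The axiom is linear, so consider one $\SD_\sigma$. Say that $i$ ranks $a$ directly above $b$. His swap changes his house exactly when, at his turn, all of $U_{P_i}(a)$ is gone and both $a$ and $b$ remain. In that event it changes his house from $a$ to $b$. We show that $k$'s move does not affect this event.

This is clear if $k$ comes after $i$. Otherwise the same houses remain at $k$'s turn in both profiles. If $a$ or $b$ is already gone, the event fails in both. Suppose both remain. The part of $k$'s ranking that lies above both $a$ and $b$ is not altered by his move. If this part contains a remaining house, he makes the same choice in both profiles, and so do the later agents up to $i$. If it does not, he takes $a$ or $b$ in both profiles, and the event fails in both.
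\end{proof}

The next lemma shows that SI has incentive consequences of its own.

\begin{lem}\label{lem:neutral}
A neutral mechanism that satisfies SI is swap invariant.
\end{lem}

\begin{proof}
Fix $\bP$, $i$, and houses $a,b$ adjacent in $P_i$, and put $\Delta=\Delta_i^{a,b}(\bP)$. By SI, each other agent can raise the lower of $a,b$ until the two are adjacent without changing $\Delta$. So assume that they are adjacent in every ranking. Let $\tau$ be the transposition of $a$ and $b$, acting on rankings and on vectors. The profile $\tau\bP_{-i}$ arises from $\bP_{-i}$ by one further permitted move of each agent. Using SI and then neutrality,
\[
\Delta=f(\tau\bP_{-i},\tau P_i)_i-f(\tau\bP_{-i},P_i)_i
=\tau\bigl(f(\bP)_i-f(\bP_{-i},\tau P_i)_i\bigr)=-\tau\Delta .
\]
Hence $\Delta_h=0$ for $h\notin\{a,b\}$, and $\Delta_a=-\Delta_b$.
\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{lem:exit}
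Let $f$ be swap invariant and satisfy SI, and let $z\notin T$. Suppose that an agent $k\ne i$ has $T$-exit $y\ne z$ and moves $z$ to the position directly above $y$. Then $q_i(T;\bP_{-i})$ does not change.
\end{lem}

\begin{proof}
For $U\subseteq H\setminus\{y,z\}$, let $i$ rank $U$ first, then $y$, then $z$. By \eqref{eq:menu},
\[
-\Delta_i^{y,z}(\bP)_y=\sum_{S:\ U\subseteq S\subseteq H\setminus\{y,z\}}q_i(S;\bP_{-i}).
\]
Agent $k$ initially ranks $y$ above $z$. His change is a sequence of one-position moves of $z$, and before each of them $z$ is the lower of the two houses. By SI, the displayed sum is therefore unchanged for every $U$. By the inversion principle, so is $q_i(S;\bP_{-i})$ for every $S\subseteq H\setminus\{y,z\}$. The set $T$ is one of these.
\end{proof}

\begin{thm}\label{thm:main}
For every $n,m\ge2$, the following are equivalent for a mechanism $f$:
\begin{enumerate}
\item[(i)] $f=\RSD$;
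\item[(ii)] $f$ satisfies ExPE, ETE, SP, and SI;
\item[(iii)] $f$ satisfies ExPE, ETE, neutrality, and SI.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:SIholds}, (i) implies (ii) and (iii). Assume (ii) or (iii). In either case $f$ is swap invariant, in the second by Lemma~\ref{lem:neutral}. We show by induction on $|T|$ that $d_i(T;\cdot)=0$ for all $i$ and all $T\subsetneq H$.

Given $T$, choose $z\notin T$, and let $\mathcal D$ be the set of all rankings with $T$-exit $z$. It includes the rankings with $z$ first. By the induction hypothesis, which is vacuous for $T=\varnothing$, Lemma~\ref{lem:ete} applies. It gives $d_i(T;\bP_{-i})=0$ whenever all the rankings in $\bP_{-i}$ belong to $\mathcal D$.

Now let $\bP_{-i}$ be arbitrary. One after another, let each agent $k\neq i$ whose $T$-exit is not $z$ move $z$ directly above his $T$-exit. All the resulting rankings belong to $\mathcal D$. By Lemma~\ref{lem:exit}, applied to $f$ and to $\RSD$, these changes preserve $d_i(T;\bP_{-i})$. Hence this number is zero, which completes the induction.
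\end{proof}

\begin{rem}
ETE cannot be dropped, because of $\SD_\sigma$. ExPE cannot be dropped, because of the constant mechanism with all entries $1/\max\{n,m\}$. SI cannot be dropped from (ii) when $n,m\ge5$, by \cite{BE}, or from either list when $n\ge m+2$, by Theorem~\ref{thm:nogo} below. We do not know whether ExPE, ETE, and SI alone suffice.
\end{rem}

\section{Cases where pairwise axioms give uniqueness}\label{sec:pair}

\subsection{Bounded Invariance and Independence of Clones}

The first axiom of this section comes from the literature on the Probabilistic Serial mechanism \cite{BH}, and it was considered for RSD in \cite{BE,BZH}.

\begin{defn}[BI]
A mechanism satisfies \emph{Bounded Invariance (BI)} if row $h$ of the outcome does not change when one agent alters his ranking only below the house $h$.
\end{defn}

Ben Zaquen and Holzman \cite[Proposition 5.3]{BZH} showed that anonymity, neutrality, ExPE, SP, and BI do not characterize $\RSD$ when $n\ge m-1\ge5$. We add one axiom, modeled on Tideman's independence of clones in voting \cite{Tideman}. Two houses are \emph{clones} at a profile if they are adjacent in every agent's ranking.

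\begin{defn}[IC]
A mechanism $f$ satisfies \emph{Independence of Clones (IC)} if the following holds. Let $a,b$ be clones at $\bP$, let $\bP'=(\bP_{-k},P_k^{a,b})$, and let $i\ne k$. Then
\[
f(\bP')_{h,i}=f(\bP)_{h,i}
\]
for every $h\notin\{a,b\}$. The same holds for $h\in\{a,b\}$, unless some assignment that is efficient at $\bP$ gives one of the two clones to $i$ and the other to $k$.
\end{defn}

Thus an agent's choice between two clones does not affect the other houses, and it affects only agents who could efficiently share the pair with him.

\begin{lem}\label{lem:ICholds}
Every $f_w$ satisfies BI and IC.
\end{lem}

\begin{proof}
Again it suffices to consider $\SD_\sigma$. A change below $h$ in $k$'s ranking can alter his choice only if $h$ is already taken at his turn. This proves BI.

For IC, the swap alters $k$'s choice only if he takes one clone while the other remains. The two runs then differ only in which clone is left. Since the clones are adjacent for everybody, the later agents act identically in both runs, except that one of them may take the leftover clone. Only that agent is affected, and only in the entries of the clones. He shares the pair with $k$ in the efficient assignment $\SD_\sigma(\bP)$.
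\end{proof}

For $T\subsetneq H$, the \emph{$T$-head} of a ranking is its initial segment ending with the $T$-exit.

\begin{lem}\label{lem:head}
If $f$ satisfies SP and BI, then $q_i(T;\bP_{-i})$ depends only on the $T$-heads of the rankings in $\bP_{-i}$.
\end{lem}

\begin{proof}
Let $k\ne i$ have $T$-exit $y$ and change his ranking below $y$. By BI, $f(\bP)_{y,i}$ is unchanged for every report of $i$. By \eqref{eq:menu} and the inversion principle, all the weights $q_i(S;\bP_{-i})$ with $S\subseteq H-y$ are unchanged, and $T\subseteq H-y$.
\end{proof}

\subsection{A degree bound}

In this subsection $f$ is anonymous and satisfies ExPE, SP, and BI. By anonymity, $d_i(T;\bP_{-i})$ is a symmetric function of the other $n-1$ rankings, and it is the same function for all $i$. We denote it by $d(T;\bQ)$, where $\bQ\in\R^{n-1}$.

For $T\subsetneq K\subseteq H$, define a polynomial in the variables $(x_R)_{R\in\R_K}$ by
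\[
p_T^K(x)=\sum_{\bQ\in\R_K^{n-1}}d(T;\bQ)\prod_{j=1}^{n-1}x_{Q_j}.
\]
We regard it as a function on the affine space $X_K=\{x:\sum_R x_R=1\}$, and \emph{degree} will mean its degree as a polynomial function on $X_K$. This is at most $n-1$, and it may be smaller. For a probability vector $x$, the value $p_T^K(x)$ is the expectation of $d(T;\bQ)$ when the rankings are drawn independently from $x$. Two facts will be needed.

\begin{enumerate}
\item[(P1)] If $p_T^K$ vanishes on $X_K$, then $d(T;\cdot)$ vanishes on $\R_K^{n-1}$. Indeed, a homogeneous polynomial that vanishes on $X_K$ is zero, and by symmetry its coefficients are positive multiples of the values $d(T;\bQ)$.
\item[(P2)] By Lemma~\ref{lem:head}, $p_T^K(x)$ depends only on the total weight that $x$ gives to each $T$-head.
\end{enumerate}

\begin{lem}\label{lem:degree}
Let $n\le m$. If $T\subseteq K\subseteq H$ and $|K\setminus T|\ge2$, then $p_T^K$ has degree at most $|K|-2$.
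\end{lem}

\begin{proof}
For $|K|>n$ this holds because $n-1\le|K|-2$. For $|K|\le n$ we use downward induction on $|K|$.

We first claim that
\begin{equation}\label{eq:top}
\deg p_{K-z}^K\le|K|-1\qquad\text{for every }z\in K.
\end{equation}
For $|K|=n$ this is immediate. If $|K|<n$, then since $n\le m$ there is a house $y\notin K$. Moving $y$ to position $|K|+1$ maps $\R_K$ into $\R_{K+y}$ and preserves $(K-z)$-heads. By Lemma~\ref{lem:head}, $p_{K-z}^K$ is the composition of $p_{K-z}^{K+y}$ with the induced affine map $X_K\to X_{K+y}$. The induction hypothesis for $K+y$ now gives \eqref{eq:top}.

Next, for $z\in K$ and $S\subseteq K-z$, define the linear form
\[
\ell_{S,z}(x)=\sum_{R\in\R_K:\ U_R(z)\subseteq S}x_R .
\]
Note that $\ell_{K-z,z}=1$ on $X_K$. By Lemma~\ref{lem:eff}(c), $\sum_iD(\bP)_{z,i}=0$ for every $\bP\in\R_K^N$. Expand each entry by \eqref{eq:restricted}, multiply by $\prod_ix_{P_i}$, and sum over $\bP$. After division by $n$ this gives
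\begin{equation}\label{eq:conserve}
p_{K-z}^K+\sum_{S\subsetneq K-z}p_S^K\,\ell_{S,z}=0\qquad\text{on }X_K .
\end{equation}

Suppose that the lemma fails for $K$. Let $e\ge|K|-1$ be the largest degree of $p_S^K$ over the sets $S\subseteq K$ with $|K\setminus S|\ge2$. Among those sets of degree $e$, let $T$ be maximal under inclusion. Choose distinct $y,z\in K\setminus T$. Let $\bar p_S$ be the degree-$e$ part of $p_S^K$, which is a homogeneous polynomial on the linear space $V=\{x:\sum_Rx_R=0\}$.

Take the part of degree $e+1$ in \eqref{eq:conserve}. The first term contributes nothing, by \eqref{eq:top}. The terms with $S\supsetneq T$ contribute nothing, by the maximality of $T$. Therefore
\begin{equation}\label{eq:leading}
\bar p_T\,\ell_{T,z}=-\sum_{S\subsetneq K-z,\ S\not\supseteq T}\bar p_S\,\ell_{S,z}\qquad\text{on }V .
\end{equation}
Let $R\in\R_K$ list the houses of $T$ first, then $z$, then $y$, and put $R'=R^{y,z}$. Let $v\in V$ have entry $1$ at $R$, entry $-1$ at $R'$, and zeros elsewhere.

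If $S\not\supseteq T$, then $R$ and $R'$ have the same $S$-head. By (P2), $p_S^K$, and hence $\bar p_S$, is invariant under translation by multiples of $v$. Moreover $\ell_{S,z}(v)=0$, because neither $U_R(z)=T$ nor $U_{R'}(z)=T+y$ is contained in $S$. So the right side of \eqref{eq:leading} is constant on every line in $V$ with direction $v$.

On the other hand, $\ell_{T,z}(v)=1$. Each such line thus contains a zero of $\ell_{T,z}$, and so $\bar p_T\,\ell_{T,z}$ vanishes on all of $V$. Since $\ell_{T,z}$ is not the zero form on $V$, we get $\bar p_T=0$. This contradicts the choice of $T$.
\end{proof}

\subsection{$n\le m$}

\begin{thm}\label{thm:pair}
For $2\le n\le m$, the mechanism $\RSD$ is the only anonymous mechanism that satisfies ExPE, SP, BI, and IC.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ICholds}, $\RSD$ has these properties. Let $f$ have them too. We prove by induction on $|K|$ that
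\begin{equation}\label{eq:goal}
d(T;\bQ)=0\qquad\text{for all }T\subsetneq K\text{ and }\bQ\in\R_K^{n-1}.
\end{equation}
The case $K=H$ is the theorem. Fix a nonempty $K$ and assume \eqref{eq:goal} for all smaller sets. Let $T\subsetneq K$ and $\bQ\in\R_K^{n-1}$. Two observations apply to any distinct $y,z\in K\setminus T$.

\begin{enumerate}
\item[(A)] In each ranking of $\bQ$, we may move the lower of $y,z$ to the position directly below the higher one. This keeps the ranking in $\R_K$ and preserves its $T$-head. So it does not change $d(T;\bQ)$.
\item[(B)] If every ranking in $\bQ$ has $z$ above $y$, then $d(T;\bQ)=0$. Indeed, $y$ is then nobody's $T$-exit. Moving $y$ down to position $|K|$ preserves all $T$-heads and produces rankings in $\R_{K-y}$. As $T\subsetneq K-y$, the induction hypothesis applies.
\end{enumerate}

Below, $i$ denotes the agent who faces the reports $\bQ$. We distinguish three cases, in this order.

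\medskip\noindent
\emph{Case 1: $K\setminus T=\{y,z\}$.}
Fix a ranking $R^*\in\R_K$ that begins with $z,y$. We first show that $d(T;\bQ)=0$ whenever at most $|T|$ rankings in $\bQ$ differ from $R^*$. By (A), which leaves $R^*$ unchanged, we may assume that $y,z$ are adjacent in every ranking of $\bQ$.

Consider two reports of $i$. The report $R^1$ lists $T$, then $z$, then $y$, and $R^2$ is obtained from it by swapping $y$ and $z$. With either report, $y$ and $z$ are clones. By \eqref{eq:restricted},
\begin{equation}\label{eq:case1}
d(T;\bQ)=D(\bQ,R^1)_{z,i}-D(\bQ,R^2)_{z,i}.
\end{equation}

Let $k\ne i$ rank $y$ above $z$, so that his ranking differs from $R^*$. We claim that at neither profile does an efficient assignment give $y$ and $z$ to $i$ and $k$, in either order. In such an assignment, every house of $T$ would be assigned, since otherwise $i$ could take it. None of them would go to an agent reporting $R^*$, since he and $i$ would both gain by trading. This leaves at most $|T|-1$ agents for the $|T|$ houses, which proves the claim.

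By IC for $f$ and for $\RSD$, both terms in \eqref{eq:case1} are unchanged when $k$ swaps $y$ and $z$. The swap does not increase the number of rankings different from $R^*$. Repeating it, we reach a profile in which (B) applies, and so $d(T;\bQ)=0$.

Now use the variables $x_R$ with $R\ne R^*$ as coordinates on $X_K$. By what was just shown, every nonzero term in the definition of $p_T^K$ has more than $|T|$ factors among these variables. Thus, in these coordinates, $p_T^K$ has no monomial of degree at most $|T|$. By Lemma~\ref{lem:degree}, its degree is at most $|K|-2=|T|$. Hence it vanishes on $X_K$, and (P1) gives $d(T;\bQ)=0$ for all $\bQ\in\R_K^{n-1}$.

\medskip\noindent
\emph{Case 2: $|K\setminus T|\ge3$.}
We use downward induction on $|T|$, starting from Case 1. So we may assume that $d(S;\cdot)$ vanishes on $\R_K^{n-1}$ whenever $T\subsetneq S\subseteq K$ and $|K\setminus S|\ge2$. Choose distinct $y,z,h\in K\setminus T$. By (A), assume that $y,z$ are adjacent in every ranking of $\bQ$.

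Let $R^1$ list $T$ and then $h$, and let $R^2$ list $K-h$ and then $h$. Choose both so that $y,z$ are adjacent. By \eqref{eq:restricted} and the assumption just made,
\[
D(\bQ,R^1)_{h,i}=d(T;\bQ)+d(K-h;\bQ),\qquad D(\bQ,R^2)_{h,i}=d(K-h;\bQ).
\]
Since $h\notin\{y,z\}$, IC shows that both left sides are unchanged when another agent swaps the clones $y,z$. Hence so is their difference $d(T;\bQ)$. After such swaps every ranking in $\bQ$ has $z$ above $y$, and (B) gives $d(T;\bQ)=0$.

\medskip\noindent
\emph{Case 3: $T=K-z$.}
Every ranking in $\R_K$ has $T$-exit $z$, and some of them have $z$ first. All proper subsets of $T$ are covered by Cases 1 and 2. So Lemma~\ref{lem:ete} with $\mathcal D=\R_K$ gives $d(T;\bQ)=0$.

\medskip
This proves \eqref{eq:goal}. For $|K|=1$ only Case 3 occurs, and it does not use the induction hypothesis.
\end{proof}

\section{Cases where pairwise axioms admit other mechanisms}\label{sec:nogo}

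We now show that Theorem~\ref{thm:pair} has no analogue for $n\ge m+2$, whatever the choice of axioms within a broad class. The class must be restricted somehow, since the requirement $f(\bP)=\RSD(\bP)$ mentions just one profile at a time. We take the axioms whose validity does not depend on the ordering being drawn with exactly equal probabilities.

\begin{defn}[Pairwise axiom]\label{def:pairwise}
An axiom is \emph{pairwise} if it specifies, for every two profiles $\bP,\bP'$, a set of permitted pairs of matrices, and requires $(f(\bP),f(\bP'))$ to lie in that set. It is \emph{priority-valid} if it is satisfied by $f_w$ for every distribution $w$ with full support.
\end{defn}

ExPE, SP, BI, and IC are pairwise and priority-valid. So is the cross monotonicity of \cite{BZH}, which is verified there ordering by ordering. So is non-bossiness, which says that an agent who does not change his own lottery does not change the matrix. Indeed, each $\SD_\sigma$ gives a truthful agent a weakly better outcome than any misreport. So if his lottery under a full-support $f_w$ is unchanged, then his outcome is unchanged under every $\SD_\sigma$, and then so is everybody else's.

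The mechanism below is built from the two-house perturbations of \cite[Section 3]{BZH}, extended to more houses in the way outlined there. What is new is that it can be matched by a single mixture of serial dictatorships on any two profiles.

\begin{thm}\label{thm:nogo}
Let $m\ge2$ and $n\ge m+2$. There is an anonymous and neutral mechanism $f\ne\RSD$ such that, for every two profiles $\bP,\bP'$, some distribution $w$ with full support satisfies
\[
f(\bP)=f_w(\bP)\qquad\text{and}\qquad f(\bP')=f_w(\bP').
\]
Consequently, anonymity, neutrality, and all priority-valid pairwise axioms together do not characterize $\RSD$.
\end{thm}

\begin{proof}
Fix an ordering $\sigma$ and a profile $\bP$. Let the first $m-2$ agents choose as in $\SD_\sigma$, so that two houses remain. Let $J$ consist of the next four agents in $\sigma$. Partition $J$ into at most two blocks according to which of the remaining houses they prefer. Call the partition \emph{even} if it has two blocks of size two.

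If the partition is even, let $E_\sigma(\bP)$ be the matrix in which each member of $J$ has entry $1$ at his preferred remaining house and $-1$ at the other one, with zeros elsewhere. Otherwise let $E_\sigma(\bP)=0$. For $0<\varepsilon<1/(2(n!)^2)$, define
\[
f=\RSD+\varepsilon\sum_\sigma E_\sigma .
\]
This definition is invariant under renaming agents and houses. To see that $f\ne\RSD$, let all agents rank the same $m-2$ houses first, and let exactly two of them prefer $a$ to $b$, where $a,b$ are the other two houses. Since $n\ge4$, some $E_\sigma$ is nonzero at this profile. The nonzero matrices $E_\sigma$ agree in sign entry by entry, so they do not cancel.

Now fix $\bP,\bP'$ and $\sigma$. For distinct $j,i\in J$, let $\sigma^{ji}$ be the ordering that starts with the first $m-2$ agents of $\sigma$, continues with $j$ and $i$, and lists the remaining agents in their order under $\sigma$. We look for numbers $c(j,i)$ such that
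\begin{equation}\label{eq:match}
E_\sigma=\sum_{j\ne i}c(j,i)\,\SD_{\sigma^{ji}}\qquad\text{at both }\bP\text{ and }\bP'.
\end{equation}
We impose
\begin{equation}\label{eq:balance}
\sum_{j\in J\setminus\{i\}}\bigl(c(i,j)+c(j,i)\bigr)=0\qquad\text{for every }i\in J,
\end{equation}
which implies that all the $c(j,i)$ sum to zero. On the right side of \eqref{eq:match}, the columns of the agents outside $J$ then vanish. The column of $i\in J$ is supported on the two remaining houses, and it sums to zero by \eqref{eq:balance}. Agent $i$ receives the worse of these houses exactly when he directly follows a member of his own block in $\sigma^{ji}$. So \eqref{eq:match} holds if, for each of the two partitions induced by $\bP$ and $\bP'$ and for each $i\in J$,
\begin{equation}\label{eq:blocks}
\sum_{j\ne i\text{ in the block of }i}c(j,i)=
\begin{cases}-1&\text{if the partition is even},\\ 0&\text{otherwise}.\end{cases}
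\end{equation}

If neither partition is even, take $c=0$. Otherwise, label the members of $J$ so that one partition is $12|34$, and set
\[
c(1,2)=c(2,1)=c(3,4)=c(4,3)=-1 .
\]
Up to relabeling, the other partition appears in the following table, which gives the remaining eight values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
 & c(1,3)&c(3,1)&c(1,4)&c(4,1)&c(2,3)&c(3,2)&c(2,4)&c(4,2)\\ \hline
12|34\text{ or }1234 & \tfrac12&\tfrac12&\tfrac12&\tfrac12&\tfrac12&\tfrac12&\tfrac12&\tfrac12\\
13|24 & -1&-1&2&2&2&2&-1&-1\\
123|4 & 0&1&1&0&0&1&1&0
\end{array}
\]
In each row, the four entries that involve a given agent sum to $2$, which gives \eqref{eq:balance}. Condition \eqref{eq:blocks} is read off directly.

Summing \eqref{eq:match} over $\sigma$, we find that at both profiles
\[
f=\sum_\rho\Bigl(\frac1{n!}+\varepsilon\gamma_\rho\Bigr)\SD_\rho,
\]
where $\rho$ ranges over the orderings, $\sum_\rho\gamma_\rho=0$, and $|\gamma_\rho|\le2\,n!$. By the choice of $\varepsilon$, the coefficients form a distribution $w$ with full support. In particular, every $f(\bP)$ is a feasible matrix, so $f$ is a mechanism. Finally, any priority-valid pairwise axiom permits $(f_w(\bP),f_w(\bP'))$, and this pair equals $(f(\bP),f(\bP'))$.
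\end{proof}

\begin{rem}
Basteck's axioms \cite{Basteck} also compare two profiles at a time, and they characterize RSD for all $n$ and $m$ as a lottery over allocations. Theorem~\ref{thm:nogo} shows that no priority-valid pairwise axioms on the matrices can do the same. For $n\ge m+2$, a characterization by symmetry and priority-valid axioms must relate more than two profiles at once, as SI does.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} covers every market size, but two questions about pairwise axioms remain open. The first is whether priority-valid pairwise axioms, together with anonymity and neutrality, characterize $\RSD$ when $n=m+1\ge4$. The second is whether anonymity can be weakened to ETE in Theorem~\ref{thm:pair}.
\end{rem}

\end{document}
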